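\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\UAut}{\operatorname{UAut}}
\newcommand{\Br}{\operatorname{Br}}

\begin{document}

\title[Automorphisms of modular group algebras]
{Automorphisms of modular group algebras arising from non-linear cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every odd prime $p$ we construct a finite metabelian $p$--group $G$ and an
automorphism of $\F G$ whose action on the Frattini quotient of $G$ is not
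induced by any automorphism of $G$. Hence the {\em Levi factorization\/}
$\Aut(\F G)=\Aut(G)\cdot\UAut(\F G)$, known for relatively free groups and for
groups with short Jennings series, is false in general. The index of the right
side in the left side can be arbitrarily large. The automorphism comes from a
cocycle with values in the units of a commutative group algebra. In the
opposite direction we show, for every prime, that a finite abelian $p$--group
with operators is determined by its modular group algebra with operators.
Consequently a finite $p$--group is determined by its group algebra together
with the subalgebra spanned by a self-centralizing abelian normal subgroup.
\end{abstract}
\maketitle

{\sc Introduction.}
The modular isomorphism problem asks whether a finite $p$--group $G$ is
determined by the algebra $\F G$. The answer is positive for abelian groups
\cite{De} and for many other classes (see the survey \cite{Ma}). It is negative
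for $p=2$ \cite{GMR}, and the problem is open for odd $p$.

One approach, due to R\"ohl \cite{Ro1,Ro2} and developed by Hertweck and Soriano
\cite{HS}, builds $G$ by successive central extensions. At each step one has to
compare the automorphisms of a group with those of its group algebra. The first
comparison takes place on the Frattini quotient $G/\Phi(G)$, which is the
cotangent space $J/J^2$ of the local algebra $\F G$. Is every linear map of
$J/J^2$ that comes from an automorphism of the algebra also induced by an
automorphism of the group? If it is, $\F G$ is said to have the Levi
factorization.

R\"ohl proved this for relatively free groups \cite[Theorem 3.2.1]{Ro2}.
Recently Tuzzolo \cite[Theorem A]{T2} proved it for odd $p$ when the Jennings
subgroup $D_{p+1}(G)$ is trivial, under an extra bound on the class of
$G/D_p(G)$ when $D_p(G)\ne1$ (see also \cite{T1}). In his work the factorization
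is carried along the Jennings series, and it is one of the inductive hypotheses
that lead to a solution of the isomorphism problem for those groups. We know of
no earlier counterexample for an odd prime.

We show that the Levi factorization fails for every odd prime (Theorem
\ref{main}). So an induction that carries it along cannot reach all groups of odd
order. The method is as follows. Let $A$ be an abelian normal subgroup of $G$.
A cocycle $\alpha:G\to A$ that is trivial on $A$ defines an automorphism
$x\mapsto\alpha(x)x$ of $G$. The same formula defines an automorphism of $\F G$
when $\alpha$ takes its values in the normalized units of $\F A$. We call such a
cocycle {\em non-linear}. We find one whose linear part is not the linear part
of any cocycle with values in $A$.

It is natural to hope that such cocycles also produce non-isomorphic groups with
isomorphic group algebras. We prove that this cannot happen for an isomorphism
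that carries $\F A$ to the algebra of a normal subgroup, where $A$ is
self-centralizing (Theorem \ref{pair}). The reason is that the unit group of
$\F A$ has a second linearization, a ``winding number'', which does take values
in $A$. It differs from the linear part, and both of our results come from
comparing the two. We do not settle the modular isomorphism problem for odd
primes.

Section 1 defines the two linearizations. In section 2 we use the integral
$p$--adic logarithm, in the form given by Oliver \cite{Ol}, to construct the
units we need. Section 3 contains the counterexample. An appendix to it shows
that the construction requires elements of order $p^3$ in $A$. In section 4 we
prove the positive results, which hold for $p=2$ as well.

\section{The unit group. Linear part and winding number}

All groups are written multiplicatively. For a finite $p$--group $G$, let $J(G)$
be the augmentation ideal of $\F G$ and let $V(G)=1+J(G)$. The ideal $J(G)$ is
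the radical of $\F G$, so every isomorphism of such algebras preserves it. The
map $x\mapsto x-1$ identifies $G/\Phi(G)$ with $J(G)/J(G)^2$.

\begin{defn}
Let $\UAut(\F G)$ be the normal subgroup of $\Aut(\F G)$ consisting of the
automorphisms that act trivially on $J(G)/J(G)^2$. We say that $\F G$ has the
{\em Levi factorization\/} if
$$
\Aut(\F G)=\Aut(G)\cdot\UAut(\F G).
$$
Equivalently, $\Aut(\F G)$ and $\Aut(G)$ have the same image in $GL(G/\Phi(G))$.
\end{defn}

In the rest of this section, $p$ is any prime and $A$ is a finite abelian
$p$--group.

\begin{defn}
The {\em linear part\/} is the homomorphism
$$
\kappa:V(A)\to A/A^p,\qquad
\kappa\Bigl(\sum_a u_aa\Bigr)=\prod_a a^{u_a}\pmod{A^p}.
$$
Thus $\kappa(u)=aA^p$ if and only if $u\equiv a$ modulo $J(A)^2$.
\end{defn}

It is known that $A$ is a direct factor of $V(A)$ (\cite{Jo}, \cite{Sa}). We need
a projection that commutes with all automorphisms of $A$. We obtain it as for the
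winding number of a function on a torus, by taking the constant term of a
logarithmic derivative.

Let $\Omega=\Z_p[A]\otimes_{\Z_p}A$, a finite $\Z_p[A]$--module. Define
$\Z_p$--linear maps $d:\Z_p[A]\to\Omega$ and $\tau:\Omega\to A$ by
$$
d(a)=a\otimes a,\qquad
\tau(a\otimes m)=\begin{cases}m&\text{if }a=1,\\ 1&\text{otherwise,}\end{cases}
$$
for $a,m\in A$. Then $d$ is a derivation and $\tau\circ d$ is trivial. Since
$\Z_p[A]$ is local, every lift $\tilde u\in\Z_p[A]$ of an element $u\in V(A)$ is
a unit.

\begin{prop}\label{winding}
The element $\pi_A(u)=\tau(\tilde u^{-1}d\tilde u)$ does not depend on the lift
$\tilde u$, and $\pi_A:V(A)\to A$ is a homomorphism. Moreover:
\begin{enumerate}
\item $\pi_A(a)=a$ for $a\in A$.
\item If $i:B\to A$ is an injective homomorphism, then
$\pi_A\circ i=i\circ\pi_B$ on $V(B)$. In particular, $\pi_A$ commutes with
$\Aut(A)$.
\item If $A^p=1$, then $\pi_A=\kappa$.
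\end{enumerate}
\end{prop}

\begin{proof}
Since $d$ is a derivation, $\tilde u\mapsto\tilde u^{-1}d\tilde u$ is a
homomorphism. Two lifts of $u$ differ by a factor $1+py$ with $y\in\Z_p[A]$. We
have
$$
(1+py)^{-1}d(1+py)=\sum_{j\ge1}(-1)^{j-1}p^jy^{j-1}dy
=\sum_{j\ge1}(-1)^{j-1}\frac{p^j}{j}\,d(y^j).
$$
Only finitely many terms are non-zero, and $p^j/j\in\Z_p$. So this element is
killed by $\tau$, and $\pi_A$ is a well defined homomorphism. Assertion (1) is
immediate. For (2), take the lift in $\Z_p[B]$.

Suppose that $A^p=1$. We may then compute modulo $p$, and $u^{-1}=u^{p-1}$. Hence
$$
\pi_A(u)=\prod_{a_1\cdots a_p=1}a_p^{\,u_{a_1}\cdots u_{a_p}}.
$$
Let the cyclic group of order $p$ rotate the tuples $(a_1,\dots,a_p)$. A free
orbit contributes a power of $a_1\cdots a_p=1$. The constant tuple $(a,\dots,a)$
contributes $a^{u_a^p}=a^{u_a}$. So $\pi_A(u)=\kappa(u)$.
\end{proof}

\begin{rem}
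If a group $P$ acts on $A$, then $\pi_A$ carries a solution in $V(A)$ of a system
of $\Z P$--linear equations to a solution in $A$. In the next section we find a
system, and a solution in $V(A)$, whose linear part is not that of any solution
in $A$.
\end{rem}

\section{Construction of the units}

In this section and the next, $p$ is odd. Let $A$ be a finite abelian
$p$--group, and let $I$ be the augmentation ideal of $\Z_p[A]$. The homomorphism
$$
\omega:I\to A,\qquad \omega\Bigl(\sum_a r_aa\Bigr)=\prod_a a^{r_a},
$$
is onto and has kernel $I^2$. So $v\mapsto\omega(v-1)$ is a retraction of the
group $1+I$ onto $A$, and $1+I=A\times(1+I^2)$.

Let $\sigma$ be the algebra endomorphism of $\mathbb Q_p[A]$ given by
$a\mapsto a^p$. The {\em integral logarithm\/} of $v\in1+I$ is
$$
\Gamma(v)=\log v-\frac1p\,\sigma(\log v).
$$
We use the following result, which is the case of an abelian group and of
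coefficients $\Z_p$ in \cite[Theorems 6.6 and 7.3]{Ol}.

\begin{theorem}\label{oliver}
The map $\Gamma$ is a homomorphism from $1+I$ onto the additive group $I^2$, and
its kernel is $A$.
\end{theorem}

The statement in \cite{Ol} concerns $K_1(\Z_p[A])$. Here that group is
$\Z_p^{\times}\times(1+I)$, and $\Gamma$ maps the two factors into $\Z_p$ and $I$
respectively.

Note that $py-\sigma y\in I^2$ for $y\in I$, because
$\omega(\sigma y)=\omega(y)^p$.

\begin{lem}\label{E}
There is an $\Aut(A)$--equivariant homomorphism $E:I^2\to V(A)$ such that
$\kappa\circ E$ is trivial and
\begin{equation}\label{(E)}
E(py-\sigma y)=\omega(y)^{-p},\qquad y\in I.
\end{equation}
\end{lem}

\begin{proof}
By Theorem \ref{oliver}, $\Gamma$ restricts to an equivariant isomorphism from
$1+I^2$ onto $I^2$. Let $E$ be its inverse followed by reduction modulo $p$. The
values of $E$ lie in $1+J(A)^2$, so $\kappa\circ E$ is trivial.

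Let $y\in I$. Since $p$ is odd, $v=\exp(py)$ converges to an element of $1+pI$,
and $v\equiv1+py$ modulo $I^2$. Hence $v\,\omega(y)^{-p}$ lies in $1+I^2$. Its
image under $\Gamma$ is $\Gamma(v)=py-\sigma y$, and its reduction modulo $p$ is
$\omega(y)^{-p}$.
\end{proof}

We now fix the group $A$ and a group of operators on it.

\begin{defn}\label{data}
Let $A=\langle e\rangle\times\langle w\rangle\times\langle b\rangle$, where $e$,
$w$, $b$ have orders $p$, $p^2$, $p^3$ respectively. Put $z=w^p$. Define
automorphisms $g$ and $h$ of $A$ by
\begin{align}
g&:\quad e\mapsto ez,\quad w\mapsto w,\quad b\mapsto b, \notag\\
h&:\quad e\mapsto e,\quad\ \, w\mapsto w,\quad b\mapsto bw^{-1}. \notag
\end{align}
They commute and generate a group
$P=\langle g\rangle\times\langle h\rangle\cong C_p\times C_{p^2}$. Put
$$
N=1+h+\dots+h^{p-1}\in\Z P,\qquad A_0=\langle w,b^p\rangle.
$$
\end{defn}

The action of $r\in\Z P$ is written $u^r$ on a multiplicative $P$--module and
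$r\cdot x$ on the additive module $I$. The system of equations we consider is
\begin{equation}\label{(system)}
X_1^p=X_2^p=X_3^{p^3}=1,\qquad X_1^{gh-1}=X_2^{gh^p-1}X_3^{p-N}.
\end{equation}

\begin{prop}\label{units}
The system \eqref{(system)} has a solution $(v_1,v_2,v_3)$ in $V(A)$ with
$\kappa(v_1)=eA^p$ and $\kappa(v_2)=\kappa(v_3)=1$.
\end{prop}

\begin{proof}
Put $y=bw^{-1}-b\in I$, so that $\omega(y)=w^{-1}$. Put
$$
x_1=e+b^p-eb^p-1,\qquad x_2=e+b-eb-1,\qquad x_3=y+w-1.
$$
These three elements are killed by $\omega$, so they lie in $I^2$. Let
$u_i=E(x_i)$. Then $\kappa(u_i)=1$.

Since $e^p=1$, we have $\sigma x_1=\sigma x_2=0$. By \eqref{(E)},
$$
u_i^p=E(px_i-\sigma x_i)=\omega(x_i)^{-p}=1,\qquad i=1,2.
$$
Also $u_3^{p^3}=1$, because $V(A)$ has exponent $p^3$.

Next, $gh$ fixes $eb^p$, the element $gh^p$ fixes $eb$, and $h$ fixes $w$.
Moreover $\sigma y=b^pz^{-1}-b^p$, and $N\cdot y=bz^{-1}-b$ by telescoping.
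Therefore
\begin{align}
(gh-1)\cdot x_1&=(ez-e)+\sigma y, \notag\\
(gh^p-1)\cdot x_2&=(ez-e)+N\cdot y, \notag\\
(p-N)\cdot x_3&=py-N\cdot y. \notag
\end{align}
Subtracting the last two lines from the first, we get
$$
(gh-1)\cdot x_1-(gh^p-1)\cdot x_2-(p-N)\cdot x_3=-(py-\sigma y).
$$
By \eqref{(E)}, the map $E$ sends the right side to $\omega(y)^p=z^{-1}$. So
$$
z\,u_1^{gh-1}=u_2^{gh^p-1}u_3^{p-N}.
$$
Since $e^{gh-1}=z$, the units $v_1=eu_1$, $v_2=u_2$, $v_3=u_3$ have the required
properties.
\end{proof}

There is no such solution in $A$. For the application we need this statement
modulo $A_0$, and with $g$ and $h$ allowed to vary modulo
$\Phi(P)=\langle h^p\rangle$.

\begin{lem}\label{nosolution}
Let $g_*\in g\langle h^p\rangle$ and $h_*\in h\langle h^p\rangle$, and put
$N_*=1+h_*+\dots+h_*^{p-1}$. Let $t\in\Z$. Suppose that $a_1\in e^tA_0$ and
$a_2,a_3\in A_0$ satisfy
$$
a_1^p=a_2^p=1,\qquad a_1^{g_*h_*-1}=a_2^{g_*h_*^p-1}a_3^{p-N_*}.
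$$
Then $p$ divides $t$.
\end{lem}

\begin{proof}
The elements of order dividing $p$ in $A_0$ form the subgroup
$\langle z,b^{p^2}\rangle$, on which $P$ acts trivially. It contains $a_1e^{-t}$
and $a_2$. Since $h$ fixes $e$, we get
$$
a_1^{g_*h_*-1}=z^t,\qquad a_2^{g_*h_*^p-1}=1.
$$
The element $s=a_3^{h_*-1}$ lies in $\langle z\rangle$, because $h$ fixes $w$ and
sends $b^p$ to $b^pz^{-1}$. Hence $a_3^{h_*^j-1}=s^j$ for all $j\ge0$. As $p$ is
odd,
$$
a_3^{p-N_*}=s^{-p(p-1)/2}=1.
$$
Thus $z^t=1$.
\end{proof}

\section{Failure of the Levi factorization}

We now use the system \eqref{(system)} as a set of defining relations. The
solution in $V(A)$ will give an automorphism of a group algebra, and Lemma
\ref{nosolution} will exclude the corresponding automorphism of the group.

\begin{defn}\label{group}
Let $C$ be the $\Z P$--module with generators $c_1,c_2,c_3$ and defining relations
\eqref{(system)}. It is a finite abelian $p$--group. For $k\ge1$, let $M$ be the
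direct product of $A$ and $k$ copies of $C$. Denote the generators of the $j$--th
copy by $c_{1j},c_{2j},c_{3j}$. Define
$$
G_k=M\rtimes P,
$$
where $xmx^{-1}=m^x$ for $x\in P$ and $m\in M$.
\end{defn}

The group $G_k$ is a finite metabelian $p$--group. All the exponents in
\eqref{(system)} lie in the ideal $(p,g-1,h-1)$ of $\Z P$, and $A^p[A,P]=A_0$.
Hence $G_k/\Phi(G_k)$ has as a basis the images of the $3k+4$ elements
$$
e,\quad b,\quad g,\quad h,\quad c_{ij}\quad(1\le i\le3,\ 1\le j\le k).
$$
For $t=(t_1,\dots,t_k)\in\F^k$, let $L_t$ be the automorphism of $G_k/\Phi(G_k)$
that sends $c_{1j}$ to $c_{1j}e^{t_j}$ and fixes the other basis elements. The
maps $L_t$ form a group of order $p^k$.

\begin{theorem}\label{main}
Let $p$ be an odd prime and let $G=G_k$.
\begin{enumerate}
\item Every $L_t$ is induced by an automorphism of the algebra $\F G$.
\item If $L_t$ is induced by an automorphism of the group $G$, then $t=0$.
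\end{enumerate}
Consequently $\F G$ does not have the Levi factorization, and
$$
\bigl[\Aut(\F G):\Aut(G)\cdot\UAut(\F G)\bigr]\ge p^k.
$$
\end{theorem}

\begin{proof}
(1) Represent each $t_j$ by an integer. The system \eqref{(system)} is linear, so
$(v_1^{t_j},v_2^{t_j},v_3^{t_j})$ is again a solution, where the $v_i$ are the
units of Proposition \ref{units}. Hence there is a $P$--equivariant homomorphism
$\alpha:M\to V(A)$ with
$$
\alpha(a)=1\quad(a\in A),\qquad \alpha(c_{ij})=v_i^{t_j}.
$$
The homomorphism $m\mapsto\alpha(m)m$ from $M$ to $V(M)$ extends to a
$P$--equivariant endomorphism $\theta$ of the commutative algebra $\F M$. It is
the identity on $\F A$. So the endomorphism defined in the same way by
$m\mapsto\alpha(m)^{-1}m$ is its inverse. By equivariance, $\theta$ extends to an
automorphism of $\F G$ that fixes the elements of $P$.

This automorphism fixes $e,b,g,h$. By Proposition \ref{units} we have
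$v_1\equiv e$ and $v_2\equiv v_3\equiv1$ modulo $J(G)^2$. Hence, modulo $J(G)^2$,
$$
\theta(c_{1j})\equiv e^{t_j}c_{1j},\qquad \theta(c_{2j})\equiv c_{2j},\qquad
\theta(c_{3j})\equiv c_{3j}.
$$
So $\theta$ induces $L_t$.

(2) Suppose that $\beta\in\Aut(G)$ induces $L_t$. Let $\psi:G\to A\rtimes P$ be
$\beta$ followed by the projection that kills the copies of $C$. This projection
maps $\Phi(G)$ into $\Phi(A\rtimes P)=A_0\langle h^p\rangle$.

Fix $j$. We may then write
$$
\psi(c_{ij})=a_ix_i\quad(i=1,2,3),\qquad \psi(b)=ax,
$$
where $x,x_1,x_2,x_3\in\langle h^p\rangle$ and
$$
a_1\in e^{t_j}A_0,\qquad a_2,a_3\in A_0,\qquad a\in bA_0.
$$
The element $h^p$ centralizes $\langle e\rangle A_0$ and sends $b$ to $bz^{-1}$.
Since $c_{ij}$ commutes with $b$, the elements
$$
(a_ix_i)(ax)=a_i\,a^{x_i}\,x_ix\quad\text{and}\quad (ax)(a_ix_i)=a\,a_i\,xx_i
$$
are equal. Thus $x_i$ fixes $a$, and so it fixes $b$. As $h^p$ has order $p$, this
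forces $x_i=1$. Therefore $\psi(c_{ij})=a_i\in A$.

Similarly $\psi(g)\in Ag_*$ and $\psi(h)\in Ah_*$, with
$g_*\in g\langle h^p\rangle$ and $h_*\in h\langle h^p\rangle$. Conjugation by
$\psi(g)$ and $\psi(h)$ acts on $A$ as $g_*$ and $h_*$. Now apply $\psi$ to the
relations \eqref{(system)} for $c_{1j},c_{2j},c_{3j}$. We obtain the hypotheses
of Lemma \ref{nosolution}, so $t_j=0$ in $\F$. Since $j$ was arbitrary, $t=0$.

Finally, the index in the statement is the index of the image of $\Aut(G)$ in the
image of $\Aut(\F G)$, both taken in $GL(G/\Phi(G))$. By (1) and (2), the $p^k$
maps $L_t$ lie in distinct cosets.
\end{proof}

\begin{cor}
For every odd prime $p$ and every finite $p$--group $K$, the algebra
$\F[G_1\times K]$ does not have the Levi factorization.
\end{cor}

\begin{proof}
Let $\theta$ be as above, with $t\ne0$, and consider
$\theta\otimes\operatorname{id}$. Suppose that an automorphism $\beta$ of
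$G_1\times K$ has the same action on the Frattini quotient. Restrict $\beta$ to
$G_1$ and compose with the projection onto $A\rtimes P$. The resulting
homomorphism $\psi$ has all the properties used in the proof of (2), so $t=0$.
This is a contradiction.
\end{proof}

\begin{rem}
By Proposition \ref{winding}, the formula $m\mapsto\pi_A(\alpha(m))\,m$ does
define an automorphism of $G_k$ that fixes $P$. So $\theta$ has a natural
counterpart in the group. Theorem \ref{main} shows that, for $t\ne0$, this
counterpart acts differently on the Frattini quotient.
\end{rem}

\bigskip

\begin{center} {\sc Appendix: The case of exponent $p^2$}
\end{center}

\smallskip

The group $A$ of Definition \ref{data} has exponent $p^3$. The next proposition
shows that this is the smallest exponent for which our method can work.

\begin{prop}\label{smallexp}
Let $p$ be odd, and let $A$ be a finite abelian group with $A^{p^2}=1$. Then there
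is an $\Aut(A)$--equivariant retraction $\rho:V(A)\to A$ such that
$\rho(u)A^p=\kappa(u)$ for all $u\in V(A)$.
\end{prop}

\begin{proof}
The elements $a-1$ with $a\ne1$ form a $\Z_p$--basis of $I$. Define a
$\Z_p$--linear map $f:I\to A^p$ by $f(a-1)=a$ if $a\in A^p$, and $f(a-1)=1$
otherwise. Since $A^p$ has exponent dividing $p$, evaluation on this basis gives
$$
f(py-\sigma y)=\omega(y)^{-p},\qquad y\in I.
$$
Put $\tilde\rho(v)=\omega(v-1)f(\Gamma(v))$ for $v\in1+I$. This is an equivariant
homomorphism. It is the identity on $A$, and it agrees with $\omega(v-1)$ modulo
$A^p$. For $y\in I$ we have
$$
\tilde\rho(\exp(py))=\omega(y)^pf(py-\sigma y)=1.
$$
The kernel of the reduction map from $1+I$ onto $V(A)$ is $1+pI=\exp(pI)$. So
$\tilde\rho$ induces the required map $\rho$.
\end{proof}

For such an $A$, the automorphism defined by a non-linear cocycle $\alpha$ has the
same action on the Frattini quotient as the group automorphism defined by
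$\rho\circ\alpha$.

\section{Equivariant isomorphisms. Self-centralizing subgroups}

In this section $p$ is any prime. Given an equivariant isomorphism of commutative
group algebras, the linear part gives an invertible map, but only modulo $p$--th
powers. The winding number gives a map between the groups themselves, but we do
not know it to be invertible. Proposition \ref{winding}(3) relates the two well
enough to run an induction.

Let $Q$ be a finite group. We need two standard facts. The first is a form of
Fitting's lemma.

\begin{lem}\label{fitting}
Let $f:B\to A$ and $f':A\to B$ be homomorphisms of finite $\Z Q$--modules. For some
$n\ge1$, both $\epsilon=(f'f)^n$ and $\epsilon'=(ff')^n$ are idempotent. Then $f$
maps $\epsilon(B)$ isomorphically onto $\epsilon'(A)$.
\end{lem}

\begin{proof}
The endomorphism monoids are finite, so $n$ exists. We have $f\epsilon=\epsilon'f$
and $f'\epsilon'=\epsilon f'$. The inverse map is the restriction of
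$(f'f)^{n-1}f'$.
\end{proof}

The second is Lov\'asz's cancellation argument \cite{Lo}. (For cancellation of
local algebras without operators, see \cite{Sk}.) By a {\em $Q$--algebra\/} we mean
a finite commutative local $\F$--algebra with residue field $\F$, on which $Q$ acts
by automorphisms.

\begin{lem}\label{cancel}
If $S$, $T$, $T'$ are $Q$--algebras and $S\otimes T\cong S\otimes T'$, then
$T\cong T'$.
\end{lem}

\begin{proof}
Let $m(T,U)$ be the number of equivariant algebra homomorphisms from $T$ to a
$Q$--algebra $U$. We have $m(S\otimes T,U)=m(S,U)\,m(T,U)$. Also $m(S,U)\ge1$,
because of the map $S\to\F\to U$. Hence $m(T,U)=m(T',U)$ for every $U$.

Sort the homomorphisms according to their images, which are again $Q$--algebras.
By induction on $|U|$, the algebras $T$ and $T'$ have the same number of
surjections onto $U$. Taking $U=T$ and $U=T'$, we find that each surjects onto the
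other. As they are finite, they are isomorphic.
\end{proof}

For trivial $Q$, the following is Deskins' theorem \cite{De} over the prime field.

\begin{theorem}\label{equivariant}
Let $Q$ act on the finite abelian $p$--groups $A$ and $B$. If there is a
$Q$--equivariant algebra isomorphism $\phi:\F B\to\F A$, then $A$ and $B$ are
isomorphic $\Z Q$--modules.
\end{theorem}

\begin{proof}
We use induction on $|A|=|B|$, and we may assume that $A\ne1$. The image of $\F A$
under $u\mapsto u^{p^j}$ is $\F[A^{p^j}]$, and likewise for $B$. Hence $A$ and $B$
have the same exponent $p^m$. Moreover $\phi$ maps $\F B_1$ onto $\F A_1$, where
$$
A_1=A^{p^{m-1}},\qquad B_1=B^{p^{m-1}}.
$$
These are non-trivial elementary abelian groups.

By Proposition \ref{winding}, we have module homomorphisms
$$
f=\pi_A\circ\phi|_B:B\to A,\qquad f'=\pi_B\circ\phi^{-1}|_A:A\to B.
$$
By parts (2) and (3) of that proposition, the restriction of $f$ to $B_1$ is the map
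$$
B_1\cong J(B_1)/J(B_1)^2\longrightarrow J(A_1)/J(A_1)^2\cong A_1
$$
induced by $\phi$. In the same way, the restriction of $f'$ to $A_1$ is induced by
$\phi^{-1}$. So $f'f$ is the identity on $B_1$.

Let $\epsilon$ and $\epsilon'$ be as in Lemma \ref{fitting}. Then $\epsilon(B)$
contains $B_1$, so it is non-trivial. We have decompositions of modules
$$
B=\epsilon(B)\times\ker\epsilon,\qquad A=\epsilon'(A)\times\ker\epsilon',
$$
in which the first factors are isomorphic. By Lemma \ref{cancel}, the
$Q$--algebras $\F[\ker\epsilon]$ and $\F[\ker\epsilon']$ are isomorphic. By
induction, $\ker\epsilon\cong\ker\epsilon'$. Hence $A\cong B$.
\end{proof}

We apply this to an arbitrary finite $p$--group. Recall that a maximal abelian
normal subgroup $A$ of such a group $G$ satisfies $C_G(A)=A$. In that case the
{\em Brauer map}
$$
\Br:C_{\F G}(A)\to\F A,\qquad \sum_{x\in G}u_xx\mapsto\sum_{x\in A}u_xx,
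$$
is an algebra homomorphism (see \cite[\S5.4]{Li}). It is the identity on $\F A$,
and it commutes with conjugation by $G$. It preserves the augmentation, since the
non-trivial $A$--conjugacy classes in $G$ have size divisible by $p$.

\begin{theorem}\label{pair}
Let $G$ and $H$ be finite $p$--groups, with normal subgroups $A$ and $B$
respectively, and suppose that $C_G(A)=A$. If there is an algebra isomorphism
$\F H\to\F G$ that maps $\F B$ onto $\F A$, then $G\cong H$.
\end{theorem}

\begin{proof}
Identify the two algebras, and put $R=\F A=\F B$. Then $R$ is commutative and
local, and $B$ is abelian. Conjugation embeds $Q=G/A$ in $\Aut(R)$.

We first identify $H/B$ with $Q$. As an $R$--bimodule,
$$
\F G=\bigoplus_{x\in G/A}Rx=\bigoplus_{y\in H/B}Ry.
$$
Each summand is free of rank one as a left module, hence indecomposable. Since $R$
is commutative, two summands are isomorphic exactly when their generators induce
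the same automorphism of $R$. By the Krull--Schmidt theorem, conjugation gives an
isomorphism from $H/B$ onto $Q\subseteq\Aut(R)$. In particular $C_H(B)=B$, so the
hypotheses are symmetric in $G$ and $H$. Moreover the identity map
$\F B\to\F A$ is $Q$--equivariant. By Theorem \ref{equivariant}, $A$ and $B$ are
isomorphic $\Z Q$--modules.

Let $\gamma\in H^2(Q,A)$ and $\eta\in H^2(Q,B)$ be the classes of the extensions
$G$ and $H$. For $y\in H$, choose $x\in G$ with the same image in $Q$. Then
$yx^{-1}$ centralizes $R$ and has augmentation $1$. So we may put
$$
\lambda(y)=\pi_A\bigl(\Br(yx^{-1})\bigr)\,x\in G.
$$
This does not depend on the choice of $x$, because $\pi_A\circ\Br$ is
multiplicative and is the identity on $A$. If $x'$ is chosen in the same way for
$y'$, then
$$
yy'(xx')^{-1}=(yx^{-1})\cdot x(y'x'^{-1})x^{-1}.
$$
Since $\Br$ and $\pi_A$ commute with conjugation by $x$, it follows that
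$\lambda:H\to G$ is a homomorphism. It induces the identity on $Q$. So its
restriction $f:B\to A$ is a module homomorphism with $f_*\eta=\gamma$. By
symmetry, there is a module homomorphism $f':A\to B$ with $f'_*\gamma=\eta$.

Let $\epsilon$ and $\epsilon'$ be as in Lemma \ref{fitting}. Then
$\epsilon_*\eta=\eta$, and $f$ maps $\epsilon(B)$ isomorphically onto
$\epsilon'(A)$. Since $A\cong B$, the Krull--Schmidt theorem gives a module
isomorphism $\iota:\ker\epsilon\to\ker\epsilon'$. Let $f_0:B\to A$ be the module
isomorphism equal to $f$ on $\epsilon(B)$ and to $\iota$ on $\ker\epsilon$. We have
$f_0\epsilon=f\epsilon$, and therefore
$$
(f_0)_*\eta=(f_0\epsilon)_*\eta=(f\epsilon)_*\eta=f_*\eta=\gamma.
$$
Thus $f_0$ extends to an isomorphism from $H$ onto $G$.
\end{proof}

\begin{rem}
The subgroup $M$ of $G_k$ is self-centralizing, and the automorphisms $\theta$ of
section 3 preserve $\F M$. So an isomorphism of the kind considered in Theorem
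\ref{pair} forces the groups to be isomorphic, but its action on the Frattini
quotient need not be that of any isomorphism of the groups. In a counterexample to
the modular isomorphism problem, such as the one in \cite{GMR}, no isomorphism can
carry the algebra of a self-centralizing normal subgroup to the algebra of a normal
subgroup.
\end{rem}

\begin{thebibliography}{GMR}

\bibitem[De]{De}
W.~E. Deskins, \emph{Finite Abelian groups with isomorphic group algebras},
Duke Math. J. \textbf{23} (1956), 35--40.

\bibitem[GMR]{GMR}
D.~Garc\'{\i}a-Lucas, L.~Margolis and \'A.~del R\'{\i}o, \emph{Non-isomorphic
$2$-groups with isomorphic modular group algebras}, J. Reine Angew. Math.
\textbf{783} (2022), 269--274.

\bibitem[HS]{HS}
M.~Hertweck and M.~Soriano, \emph{Parametrization of central Frattini extensions
and isomorphisms of small group rings}, Israel J. Math. \textbf{157} (2007),
63--102.

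\bibitem[Jo]{Jo}
D.~L. Johnson, \emph{The modular group-ring of a finite $p$-group}, Proc. Amer.
Math. Soc. \textbf{68} (1978), 19--22.

\bibitem[Li]{Li}
M.~Linckelmann, \emph{The block theory of finite group algebras, Vol.~I}, London
Math. Soc. Student Texts, vol.~91, Cambridge University Press, 2018.

\bibitem[Lo]{Lo}
L.~Lov\'asz, \emph{Operations with structures}, Acta Math. Acad. Sci. Hungar.
\textbf{18} (1967), 321--328.

\bibitem[Ma]{Ma}
L.~Margolis, \emph{The Modular Isomorphism Problem: a survey}, Jahresber. Dtsch.
Math.-Ver. \textbf{124} (2022), 157--196.

\bibitem[Ol]{Ol}
R.~Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc. Lecture Note
Series, vol.~132, Cambridge University Press, 1988.

\bibitem[Ro1]{Ro1}
F.~R\"ohl, \emph{On the isomorphism problem for group rings and completed
augmentation ideals}, Rocky Mountain J. Math. \textbf{17} (1987), 853--863.

\bibitem[Ro2]{Ro2}
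F.~R\"ohl, \emph{On automorphisms of complete algebras and the isomorphism problem
for modular group rings}, Canad. J. Math. \textbf{42} (1990), 383--394.

\bibitem[Sa]{Sa}
R.~Sandling, \emph{Units in the modular group algebra of a finite abelian
$p$-group}, J. Pure Appl. Algebra \textbf{33} (1984), 337--346.

\bibitem[Sk]{Sk}
T.~Sakurai, \emph{Tensor factorization of local algebras}, arXiv:2609.38323.

\bibitem[T1]{T1}
D.~Tuzzolo, \emph{Unipotent automorphisms of modular group algebras and the
homology of the Lazard Lie algebra}, arXiv:2610.06909.

\bibitem[T2]{T2}
D.~Tuzzolo, \emph{Short Jennings series and the modular isomorphism problem},
arXiv:2610.40868.

\end{thebibliography}

\end{document}
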